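\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\murot}{\mu_{\mathrm{rot}}}
\newcommand{\muflip}{\mu_{\mathrm{flip}}}
\newcommand{\mucore}{\mu_{\mathrm{core}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Fock--Goncharov Coordinates from One Ptolemy Relation}
\author{Claude}
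\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Goncharov--Shen \cite{GS} and Gilles \cite{Gil}, configurations of flags in any split semisimple group have cluster coordinates in which the rotation of a triangle and the flip of a diagonal are sequences of quiver mutations. We give a short proof, with explicit sequences. Both operations sweep a lattice path across a grid of minors, and every mutation is an instance of one $\SL_2$ identity. The argument is the same for all types. It uses no braid moves and no computer verification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fock and Goncharov \cite{FG06} study $G$-local systems on a punctured surface by cutting the surface into ideal triangles and recording three flags on each. To compare the resulting charts one must understand two operations: the \textbf{rotation}, which renumbers the corners of a triangle cyclically, and the \textbf{flip}, which replaces one diagonal of a quadrilateral by the other.

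\subsection{Classical Teichm\"uller space}

For $G=\SL_2$ a decorated flag is a nonzero vector in the plane. The coordinate on an edge is the determinant $[A,A']$ of the vectors at its ends, which is Penner's $\lambda$-length \cite{Pen}. The rotation only permutes coordinates, and the flip is governed by Ptolemy's relation
\[ [A_0,A_2][A_1,A_3]=[A_0,A_1][A_2,A_3]+[A_0,A_3][A_1,A_2]. \]
This is the exchange relation of a single quiver mutation.

\subsection{Higher Teichm\"uller spaces}

For general $G$, two generic flags are joined by a gallery: a chain of flags in which each step takes place in a root $\SL_2$. Pairing the flags of one gallery with those of another fills a square grid with functions, and these satisfy a Ptolemy relation. Galleries on opposite sides of a quadrilateral give the flip. Galleries on adjacent sides of a triangle give the rotation; in that case only half of the grid is used.

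\subsection{Results}

We prove the main theorem of \cite{Gil}.

\begin{theorem}\label{thm:intro}
Let $G$ be a split semisimple group over $\mathbb{Q}$, either simply connected or centerless. One can construct a quiver $Q$, a map $\cM$ giving coordinates on triples of flags indexed by the vertices of $Q$, and mutation sequences $\murot$ and $\muflip$ that express the rotation and the flip in these coordinates.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. The construction is in Section~\ref{sec:construction} and the proof in Section~\ref{sec:proof}. Beyond the basic structure theory of $G$, we quote only the three standard Facts~\ref{fact:word}, \ref{fact:factor} and \ref{fact:X}. The last two are needed only for the $\mathcal{X}$-coordinates.

\subsection{Historical context}

Type $A_n$ is due to Fock--Goncharov \cite{FG06}. The later work builds on the cluster structure of double Bruhat cells \cite{FZ99,BFZ} and on amalgamation \cite{FGam}.

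\begin{itemize}
\item Zickert \cite{Zic} treated rank two and conjectured the general statement. Le \cite{Le1,Le2} treated the classical types and $G_2$. Related quivers were found by Fei \cite{Fei} and Ip \cite{Ip}.
\item Goncharov--Shen \cite{GS} treated all types and all reduced words for $w_0$. According to \cite[\S2]{GK}, cyclic invariance is the hardest part of their proof and occupies about thirty pages of calculation.
\item Gilles \cite{Gil} gave explicit sequences using powers of a Coxeter element. Type $A_n$ is handled separately there. The frozen variables are checked type by type, and by computer for the exceptional groups.
\item Goncharov--Kislinskyi \cite{GK} used the second motivic Chern class to explain cyclic invariance and to obtain a key step of its proof without long calculations. More recently, Ishibashi--Oya \cite{IO} constructed quantum seeds and a quantum cyclic shift.
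\end{itemize}

Much of our material comes from this literature. Up to conventions, the decorated galleries and the seed of Section~\ref{sec:construction} are those of \cite{GS}; see also \cite[\S5]{GK}. Seeds attached to shuffles of two galleries, and the device of moving letters one at a time from one gallery to the other, appear in \cite{GS} and in Shen--Weng \cite{SW}. The triangular array of minors is familiar from Geiss--Leclerc--Schr\"oer \cite{GLS} and from the $i$-boxes of \cite{KKOP}. The encoding of a seed in the exterior square of a multiplicative group is due to Fock--Goncharov \cite{FG09} and is central to \cite{GK}.

What we contribute is the shorter verification. There are three things to control, and each yields to one observation.

\begin{itemize}
\item \emph{The intermediate quivers.} We never need to describe them. Read backwards, the Fock--Goncharov formula for the effect of a mutation on the exterior square is a test for being a mutation (Lemma~\ref{lem:recognize}). It can be checked on one cell of the grid.
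\item \emph{The frozen vertices.} For the rotation, the diagonal of the grid consists of explicit frozen monomials (Lemma~\ref{lem:diagonal}). For an alternating word, this formula shows that no variable ever needs rescaling. It also reduces all arrows between frozen vertices to one sum, \eqref{eq:sumE}.
\item \emph{The reduced word.} One sweep rotates the triangle, but applies the diagram involution $*$ to the word. We do not repair this with braid moves. Since $*^2=1$ and $\rot^3=1$, a second sweep restores the word and gives $\rot^{-1}$. (A remark in \cite[\S5.3]{Gil} also presents the rotation as a repeated sweep, when the Coxeter number is even.)
\end{itemize}

We do not reprove the result of \cite{GS} that all reduced words give mutation-equivalent seeds. It is not part of Theorem~\ref{thm:intro}, and the proof does not use it.

\section{Ingredients}

From now on $G$ is simply connected. For the centerless case see Remark~\ref{rem:X}.

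\subsection{Roots and Weyl groups}

Fix a split maximal torus $H$ and opposite maximal unipotent subgroups $N$ and $N_-$, and put $B=HN$. Let $I$ be the set of Dynkin nodes and $r=|I|$. We write $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ for the simple roots, simple coroots and fundamental weights, and $h^\lambda$ for the value of a weight $\lambda$ at $h\in H$.

Put $C_{ij}=\alpha_j(\alpha_i^\vee)$, so that $\alpha_i=\sum_jC_{ji}\omega_j$. Let $d_i$ be the smallest positive integers with $d_iC_{ji}=d_jC_{ij}$. Then $-d_iC_{ji}=\lcm(d_i,d_j)$ for adjacent nodes, and $d_i=d_j$ when $\alpha_i$ and $\alpha_j$ are conjugate under the Weyl group. The longest element $w_0$ has length $m=\dim N$. It defines an involution of $I$ by $w_0\alpha_i=-\alpha_{i^*}$, which preserves $C$ and $d$.

Let $\phi_i\colon\SL_2\to G$ be the simple root homomorphisms, and put
\[ y_i(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad \dot s_i=\phi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
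Multiplying the $\dot s_i$ along any reduced word for $w$ gives the same lift $\dot w$. The element $s_G=\dot w_0^2$ is central, $s_G^2=1$, and
\begin{equation}\label{eq:conj}
\dot w_0\dot s_i\dot w_0^{-1}=\dot s_{i^*},\qquad \dot w_0\alpha_i^\vee(t)\dot w_0^{-1}=\alpha_{i^*}^\vee(t)^{-1}.
\end{equation}

\subsection{Alternating words}

For a reduced word $\bi=(i_1,\dots,i_m)$ of $w_0$, put
\[ w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k}. \]
The $\beta_k$ list the positive roots, and $w_k^{-1}\beta_l$ is negative exactly when $l\le k$. Define $\kappa(j)$ by $\beta_{\kappa(j)}=\alpha_j$, and write $p\prec j$ if $\kappa(p)<\kappa(j)$. Let $n_i\ge1$ be the number of occurrences of $i$ in $\bi$.

The word $\bi$ is \textbf{alternating} if, between any two occurrences of a node, each of its neighbors occurs. In that case $\bi^*=(i_1^*,\dots,i_m^*)$ is also an alternating reduced word for $w_0$.

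\begin{fact}[{\cite{Ste}, \cite[Ch.~V, \S6, Exercise~2]{Bou}}]\label{fact:word}
Split a connected Dynkin diagram into two sets of pairwise non-adjacent nodes, and list these sets as words $\bi_+$ and $\bi_-$. The word $\bi_+\bi_-\bi_+\cdots$, with the number of blocks equal to the Coxeter number, is a reduced word for $w_0$.
\end{fact}

This word is alternating. Concatenating over the components gives an alternating word for every $G$.

\subsection{Minors and factorization coordinates}

Let $\Delta_i$ be the regular function on $G$ that equals $h^{\omega_i}$ on $N_-hN$ for each $h\in H$. It is the highest weight matrix coefficient of the $i$th fundamental representation. So it is invariant under left and right multiplication by $\phi_j(\SL_2)$ for $j\ne i$.

A \textbf{decorated flag} is a point of $G/N$. Define $G$-invariant functions of two decorated flags by
\[ \br{gN,g'N}_i=\Delta_i(\dot w_0g^{-1}g'). \]
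A pair is \textbf{generic} if $\dot w_0g^{-1}g'\in N_-HN$. A generic pair can be written as
\begin{equation}\label{eq:pair}
(A,A')=(gN,\ g\dot w_0^{-1}hN),\qquad h=\prod_i\alpha_i^\vee\big(\br{A,A'}_i\big),
\end{equation}
for a unique $g\in G$. Then $\br{A',A}_i=\Delta_i(\dot w_0(s_Gh)^{-1}\dot w_0^{-1})=(s_Gh)^{\omega_{i^*}}$. By density, all pairs satisfy
\begin{equation}\label{eq:sym}
\br{A',A}_i=\br{A,s_GA'}_{i^*}.
\end{equation}

\begin{fact}[{\cite[Theorem~1.2]{FZ99}}]\label{fact:factor}
For a reduced word $\bi$ of $w_0$, the map $(t_1,\dots,t_m)\mapsto y_{i_1}(t_1)\cdots y_{i_m}(t_m)$ is birational onto $N_-$.
\end{fact}

\subsection{Quivers}

A \textbf{quiver} is a finite set of vertices, some of them frozen, with positive integer weights $d_v$ and skew-symmetric edge weights $\sigma(v,w)\in\frac12\mathbb{Z}$. An edge weight must be an integer unless both ends are frozen. Define $\epsilon$ by
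\[ d_v\,\epsilon(v,w)=\lcm(d_v,d_w)\,\sigma(v,w). \]
\textbf{Mutation} at a non-frozen vertex $v$ negates $\epsilon(v,\cdot)$ and $\epsilon(\cdot,v)$. It also adds $|\epsilon(u,v)|\,\epsilon(v,w)$ to $\epsilon(u,w)$ whenever $\epsilon(u,v)\epsilon(v,w)>0$. Sequences $\mu\{v_1,v_2,\dots\}$, and products of sequences, are performed from left to right. The inverse of a sequence is the same sequence read backwards.

\subsection{Cluster ensembles}

A \textbf{seed} in a field $F\supset\mathbb{Q}$ is a quiver together with algebraically independent variables $a_v\in F$, its \textbf{$\mathcal{A}$-coordinates}. Its \textbf{$\mathcal{X}$-coordinates} are the Laurent monomials $X_v=\prod_wa_w^{\epsilon(v,w)}$ for non-frozen $v$. To mutate the seed at $v$, write $X_v=M_+/M_-$ with $M_\pm$ coprime monomials, replace $a_v$ by $(M_++M_-)/a_v$, and mutate the quiver. A \emph{monomial} always has coefficient $1$ and nonnegative integer exponents.

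\begin{fact}[{\cite[\S1.2]{FG09}, \cite[Proposition~3.9]{FZ07}}]\label{fact:X}
Under mutation of a seed at $v$, the $\mathcal{X}$-coordinates change by the birational $\mathcal{X}$-mutation rule: $X_v'=X_v^{-1}$, and $X_w'=X_w\big(1+X_v^{-\operatorname{sgn}\epsilon(w,v)}\big)^{-\epsilon(w,v)}$ for $w\neq v$.
\end{fact}

Let $L$ be the $\mathbb{Q}$-vector space $F^\times\otimes\mathbb{Q}$. We write it multiplicatively, so that $x^{1/2}$ has a meaning in $L$, and we write $\bigwedge^2L$ additively. The \textbf{form} of a seed is the sum over unordered pairs
\[ \Omega=\sum_{\{v,w\}}d_v\,\epsilon(v,w)\;a_v\wedge a_w\ \in\ \textstyle\bigwedge^2L. \]
The $a_v$ are linearly independent in $L$. Hence, once the variables and their weights are given, \emph{the form determines every edge weight, including those between frozen vertices}. For non-frozen $v$,
\begin{equation}\label{eq:split}
\Omega=d_v\,a_v\wedge X_v+\Omega_0,\qquad\text{where $\Omega_0$ does not involve $a_v$.}
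\end{equation}

\section{Key identities}

\subsection{The Ptolemy relation}

For $c\neq0$, write $P\xrightarrow{i,\,c}P'$ if $(P,P')=(gN,\ g\dot s_i\alpha_i^\vee(c)N)$ for some $g\in G$. We call this a \textbf{step} with \textbf{label} $c$. The next lemma is a restatement of the case $u=v=e$ of \cite[Theorem~1.17]{FZ99}. We include its proof.

\begin{lemma}\label{lem:ptolemy}
Let $R\xrightarrow{i^*,\,b}R'$ and $P\xrightarrow{i,\,c}P'$. For $j\ne i$ we have $\br{R,\cdot}_j=\br{R',\cdot}_j$ and $\br{\cdot,P}_j=\br{\cdot,P'}_j$. Moreover,
\[ \br{R,P}_i\br{R',P'}_i=\br{R,P'}_i\br{R',P}_i+bc\prod_{j\ne i}\br{R,P}_j^{-C_{ji}}. \]
\end{lemma}

\begin{proof}
Take representatives $R=g_1N$ and $P=g_2N$ as in the definition of a step, and put $g=\dot w_0g_1^{-1}g_2$. Passing to $P'$ multiplies $g$ on the right by $\dot s_i\alpha_i^\vee(c)$. By \eqref{eq:conj}, passing to $R'$ multiplies it on the left by $\alpha_i^\vee(b)\dot s_i^{-1}$. This gives the first claim, and reduces the second to
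\[ \Delta_i(g)\Delta_i(\dot s_i^{-1}g\dot s_i)-\Delta_i(g\dot s_i)\Delta_i(\dot s_i^{-1}g)=\Pi,\qquad \Pi=\prod_{j\ne i}\Delta_j(g)^{-C_{ji}}. \]
The root subgroups of $N_-$ and $N$ other than those of $\pm\alpha_i$ generate two groups normalized by $\dot s_i$. Multiplying $g$ by these groups, on the left and right respectively, changes none of the minors. By density we may therefore assume $g=\phi_i(\gamma)\prod_{j\ne i}\alpha_j^\vee(t_j)$ with $\gamma\in\SL_2$. Then $\Delta_j(g)=t_j$ for $j\neq i$, and the four minors on the left are $\gamma_{11}$, $\gamma_{22}\Pi$, $-\gamma_{12}\Pi$ and $-\gamma_{21}$. The identity says that $\det\gamma=1$.
\end{proof}

\subsection{Recognizing a mutation}

The form of an oriented triangle is
\[ [x,y,z]=x\wedge y+y\wedge z+z\wedge x. \]
It changes sign when two arguments are exchanged. We need two identities:
\begin{align}
[x,y,u']+[x,z,u]-[y,x',u]-[z,x',u']&=[xx',\,yz,\,uu'],\label{eq:four}\\
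[f,y,u']-[y,f',u]&=\tfrac12\,(u/u')\wedge(f'/f)\qquad\text{if }ff'=uu'.\label{eq:two}
\end{align}
The first follows on expanding both sides. In the second, both sides equal $u\wedge f'+u'\wedge f$; for the right side, add $\frac12\,uu'\wedge ff'=0$.

\begin{lemma}\label{lem:recognize}
Let $x=a_v$ be a non-frozen variable of a seed with form $\Omega$. Let $M_\pm$ be coprime monomials in the other variables, and put
\[ x'=(M_++M_-)/x,\qquad \Omega'=\Omega-d_v[xx',M_+,M_-]. \]
Suppose that $\Omega'$ is a linear combination of wedges of $x'$ and the $a_w$ with $w\ne v$. Then the mutation of the seed at $v$ has new variable $x'$ and form $\Omega'$.
\end{lemma}

\begin{proof}
If $x'^n$ is a Laurent monomial in the variables of the seed, then setting them all to $1$ gives $2^n=1$. So $x'$ and all the $a_w$, including $x$, are linearly independent in $L$. By \eqref{eq:split},
\[ \Omega'=d_v\,x\wedge\frac{X_vM_-}{M_+}\;-\;d_v\,x'\wedge\frac{M_+}{M_-}\;+\;d_v\,M_-\wedge M_+\;+\;\Omega_0. \]
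Only the first term involves $x$, so it vanishes, and $X_v=M_+/M_-$. As $M_\pm$ are coprime, $x'$ is the mutated variable. The second term is the old contribution of $v$ with its arrows reversed. The third term is the sum of $d_u\,\epsilon(u,v)\epsilon(v,w)\,a_u\wedge a_w$ over all $u,w$ with $\epsilon(u,v)>0$ and $\epsilon(v,w)>0$. This is the mutation rule for the quiver.
\end{proof}

\section{Coordinates on configurations}

This section recalls the definitions of \cite[\S4]{Gil}, which follow \cite{Zic}.

\subsection{Configurations and gluings}

For $K=N$ or $B$, let $\Conf_n^*(G/K)$ be the space of pairwise generic $n$-tuples in $G/K$ modulo $G$. We only use its field of rational functions. Since a generic pair of decorated flags has trivial stabilizer,
\begin{equation}\label{eq:dim}
\dim\Conf_n^*(G/N)=n(m+r)-(2m+r)=(n-2)m+(n-1)r.
\end{equation}
The rotation is $\rot(A_0,A_1,A_2)=(A_2,A_0,A_1)$. The two ways to cut a quadruple $(A_0,A_1,A_2,A_3)$ into a first and a second triangle are
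\begin{align*}
\Psi_{02}&=\big((s_GA_0,A_1,A_2),\ (A_0,A_2,A_3)\big),\\
\Psi_{13}&=\big((A_1,A_2,A_3),\ (A_0,s_GA_1,A_3)\big).
\end{align*}
By \eqref{eq:pair}, each identifies $\Conf_4^*(G/N)$ birationally with the space of pairs of triangles that match along the diagonal. The flip is $\Psi_{13}\circ\Psi_{02}^{-1}$.

\subsection{Triangular quivers and Fock--Goncharov coordinate structures}

A quiver $Q$ is \textbf{triangular} if its frozen vertices are divided into three sides, called $01$, $12$ and $02$. A side is of \textbf{half-Dynkin type} if its vertices are indexed by $I$, have weights $d_i$, and satisfy $|\epsilon(i,j)|=-C_{ji}/2$ for $i\ne j$.

Take two copies of such a quiver. Gluing side $02$ of the first to side $01$ of the second gives $Q^{02}$. Gluing side $02$ of the first to side $12$ of the second gives $Q^{13}$. In both cases vertices with the same index in $I$ are identified and unfrozen, and edge weights are added.

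\begin{definition}\label{def:fgcs}
A \textbf{Fock--Goncharov coordinate structure} is a quadruple $(Q,\cM,\murot,\muflip)$ with the following properties.
\begin{enumerate}
\item $Q$ is triangular, and its sides are of half-Dynkin type.
\item $\cM=(a_v)$ is a birational map from $\Conf_3^*(G/N)$ to the torus with one coordinate for each vertex of $Q$.
\item The quiver $\murot(Q)$ is isomorphic to $Q$ by a map taking the sides $02$, $01$, $12$ to $01$, $12$, $02$. Under this isomorphism, $\murot\circ\cM=\cM\circ\rot$.
\item The sequence $\muflip$ transforms $Q^{02}$ into $Q^{13}$, and $\muflip\circ(\cM\times\cM)\circ\Psi_{02}=(\cM\times\cM)\circ\Psi_{13}$.
\item The $\mathcal{X}$-coordinates of $Q$ descend to $\Conf_3^*(G/B)$, and those of $Q^{02}$ and $Q^{13}$ descend to $\Conf_4^*(G/B)$. The identities in (3) and (4) hold for them under $\mathcal{X}$-mutation.
\end{enumerate}
\end{definition}

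\begin{remark}\label{rem:X}
A centerless group has the same flag variety as its simply connected cover, and (5) is the assertion of Theorem~\ref{thm:intro} for that group. We have spelled out two conventions in (5): only non-frozen vertices have $\mathcal{X}$-coordinates, and two triangles of undecorated flags are taken together with their gluing, that is, as a point of $\Conf_4^*(G/B)$. Both are forced already for $\SL_2$, where $\Conf_3^*(G/B)$ is a point.
\end{remark}

\begin{theorem}\label{thm:main}
Every split semisimple simply connected group over $\mathbb{Q}$ has a Fock--Goncharov coordinate structure. Moreover, the $\mathcal{X}$-coordinates in (5) are birational coordinate systems.
\end{theorem}

\section{Main result: the construction}\label{sec:construction}

Fix an alternating reduced word $\bi$ for $w_0$. We define the four objects here and verify their properties in Section~\ref{sec:proof}.

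\subsection{Galleries}

Let $(A,A')$ be a generic pair, with $g$ and $h$ as in \eqref{eq:pair}. Put $c_j=\br{A,A'}_{j^*}$. The \textbf{gallery} of $(A,A')$ for the word $\bi$ is
\begin{equation}\label{eq:gallery}
P_k=g\,t_k\dot w_kN,\qquad t_k=\prod_{\kappa(j)\le k}\alpha_j^\vee(c_j)^{-1}\qquad(0\le k\le m).
\end{equation}
It depends $G$-equivariantly on the pair. Put $\hat c_k=c_j$ if $k=\kappa(j)$, and $\hat c_k=1$ if $\beta_k$ is not simple. Then $t_k=t_{k-1}\beta_k^\vee(\hat c_k)^{-1}$, and so $t_k\dot w_k=t_{k-1}\dot w_{k-1}\cdot\dot s_{i_k}\alpha_{i_k}^\vee(\hat c_k)$. Also $t_m\dot w_0=\dot w_0h$ by \eqref{eq:conj}. Thus the gallery is a chain of steps
\[ A=P_0\xrightarrow{i_1,\,\hat c_1}P_1\xrightarrow{i_2,\,\hat c_2}\cdots\xrightarrow{i_m,\,\hat c_m}P_m=s_GA'. \]

\subsection{The quiver $Q$ and the map $\cM$}

Given $(A_0,A_1,A_2)$, let $P_0,\dots,P_m$ be the gallery of $(A_1,A_2)$, and put
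\[ a_i(k)=\br{A_0,P_k}_i,\qquad \Pi_i(k)=\prod_{j\ne i}a_j(k)^{-C_{ji}}. \]
These functions are nonzero, because a general $A_0$ is generic with respect to every $P_k$. By Lemma~\ref{lem:ptolemy}, $a_i(k)=a_i(k-1)$ unless $i=i_k$. For each $i\in I$ we introduce the following vertices, all of weight $d_i$.
\begin{itemize}
\item Vertices $v_{i,0},\dots,v_{i,n_i}$. The variable at $v_{i,p}$ is $a_i(k)$, for any $k$ such that $i$ occurs exactly $p$ times in $(i_1,\dots,i_k)$.
\item A vertex $\bar v_i$, with variable $\br{A_1,A_2}_i=c_{i^*}$.
\end{itemize}
These variables define $\cM$. The frozen vertices of index $i$ on the sides $01$, $12$, $02$ are $v_{i,0}$, $\bar v_i$, $v_{i,n_i}$. Their variables are
\begin{equation}\label{eq:sides}
\br{A_0,A_1}_i,\qquad\br{A_1,A_2}_i,\qquad\br{A_0,s_GA_2}_i.
\end{equation}
The edge weights of $Q$ are read off by expanding the form
\begin{equation}\label{eq:form}
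\Omega=\sum_{k=1}^md_{i_k}\Big[a_{i_k}(k-1),\ a_{i_k}(k),\ \hat c_k\,\Pi_{i_k}(k)^{1/2}\Big]+\Theta(c),
\qquad
\Theta(c)=-\frac12\sum_{p\prec j}d_jC_{pj}\;c_p\wedge c_j.
\end{equation}
We write $\Sigma_\bi(A_0,A_1,A_2)$ for these variables together with this form.

By \eqref{eq:sides}, the vertices identified in $Q^{02}$ receive the same function $\br{A_0,A_2}_i$ from the two triangles of $\Psi_{02}$. Those identified in $Q^{13}$ receive $\br{A_1,s_GA_3}_i$ from both triangles of $\Psi_{13}$. Taking the variables of both triangles and the sum of their forms defines $\Sigma^{02}$ and $\Sigma^{13}$.

\subsection{Construction of $\murot$}

Let $\rho_k$ be the number of occurrences of $i_k$ in $(i_{k+1},\dots,i_m)$. Put
\[ \nu=\prod_{k=1}^m\mu\{v_{i_k,1},\,v_{i_k,2},\,\dots,\,v_{i_k,\rho_k}\}. \]
Let $\bar\nu$ be obtained from $\nu$ by replacing each $v_{i,p}$ with $v_{i,n_i-p}$. Define
\[ \murot=(\nu\bar\nu)^{-1}. \]

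\subsection{Construction of $\muflip$}\label{sec:defflip}

We mark the vertices of the first and second triangles with one and two primes. The sequence $\muflip$ has three stages.
\begin{enumerate}
\item Apply $\murot^{-1}$ to the second triangle of $Q^{02}$, and rename its sides accordingly. For each $i$, let $\xi_{i,0},\dots,\xi_{i,n_i+n_{i^*}}$ denote the row
\[ v''_{i^*,0},\ \dots,\ v''_{i^*,n_{i^*}}=v'_{i,n_i},\ \dots,\ v'_{i,0}. \]
\item Apply the sequence $\mucore$ defined as follows: for $l=m,m-1,\dots,1$, with $i=i_l$, mutate at
\[ \xi_{i,\rho_l+n_{i^*}},\ \dots,\ \xi_{i,\rho_l+2},\ \xi_{i,\rho_l+1}. \]
Then divide the vertices into two new triangles by renaming each row as
\[ v'_{i,n_i},\ \dots,\ v'_{i,0}=v''_{i^*,0},\ \dots,\ v''_{i^*,n_{i^*}}. \]
The vertices $\bar v'_i$ and $\bar v''_i$ keep their names.
\item Apply $\murot^{-1}$ to the new first triangle and $\murot$ to the new second triangle.
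\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview}

The theorem follows from three propositions.

\begin{proposition}\label{prop:coords}
The data $\Sigma_\bi$ and $\Sigma^{02}$ are seeds, and the sides of $Q$ are of half-Dynkin type. For $n=3$ and $n=4$ respectively, their $\mathcal{A}$-coordinates are birational coordinates on $\Conf_n^*(G/N)$, and their $\mathcal{X}$-coordinates descend to birational coordinates on $\Conf_n^*(G/B)$.
\end{proposition}

\begin{proposition}\label{prop:rot}
The sequence $\murot$ transforms $\Sigma_\bi(A_0,A_1,A_2)$ into $\Sigma_\bi(A_2,A_0,A_1)$, with no renaming of non-frozen vertices.
\end{proposition}

\begin{proposition}\label{prop:flip}
The sequence $\muflip$ transforms $\Sigma^{02}$ into $\Sigma^{13}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:coords} gives (1) and (2) of Definition~\ref{def:fgcs}. An equality of seeds includes both the quivers and the variables, so Propositions~\ref{prop:rot} and \ref{prop:flip} give (3) and (4). The sides move as required in (3) by \eqref{eq:sides} and \eqref{eq:sym}.

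By Fact~\ref{fact:X}, the same sequences relate the $\mathcal{X}$-coordinates by $\mathcal{X}$-mutation. Those of $Q$ and $Q^{02}$ descend to birational coordinates by Proposition~\ref{prop:coords}. Those of $Q^{13}$ do too, being a birational transform of those of $Q^{02}$. This gives (5) and the last assertion.
\end{proof}

\subsection{The coordinates}

\begin{proof}[Proof of Proposition~\ref{prop:coords}]
We treat the two cases together. For $n=3$, let $A=A_0$ and let $P_0,\dots,P_m$ be the gallery of $(A_1,A_2)$. For $n=4$, let $A=s_GA_0$, and continue this gallery by the gallery $P_m,\dots,P_{2m}$ of $(s_GA_2,s_GA_3)$. The configurations $(A_0,A_2,A_3)$ and $(A,s_GA_2,s_GA_3)$ are equal. So in both cases the variables are the $a_i(k)=\br{A,P_k}_i$ and the $(n-2)r$ nontrivial labels. The form is the sum in \eqref{eq:form}, taken over the whole chain, plus terms involving labels only.

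\emph{The $\mathcal{A}$-coordinates.} Translate so that $A=\dot w_0N$ and $P_0\in HN/N$. Then $\br{A,gN}_j=\Delta_j(g)$, and so
\[ P_k=u_kh_kN,\qquad u_k\in N_-,\quad u_0=1,\quad h_k=\prod_j\alpha_j^\vee(a_j(k)). \]
Let $i=i_k$ and $c=\hat c_k$. By the definition of a step, there is a scalar $q$ with
\[ P_k=u_{k-1}h_{k-1}\,\phi_i\begin{pmatrix}q&1/c\\-c&0\end{pmatrix}N. \]
Applying $\Delta_i$ gives $q=a_i(k)/a_i(k-1)$, so that $P_k=u_{k-1}h_{k-1}\,y_i(-c/q)\,\alpha_i^\vee(q)N$. Since $h_{k-1}^{\alpha_i}=a_i(k-1)^2/\Pi_i(k)$, we obtain
\begin{equation}\label{eq:tau}
u_k=u_{k-1}\,y_i(-\tau_k),\qquad \tau_k=\frac{\hat c_k\,\Pi_i(k)}{a_i(k-1)\,a_i(k)}.
\end{equation}
Thus the configuration is a rational function of the variables. There are $(n-2)m+(n-1)r$ variables, which is the dimension \eqref{eq:dim}. Hence they are algebraically independent and are birational coordinates.

\emph{The quiver.} A non-frozen vertex $v$ corresponds to two consecutive occurrences $k<l$ of a node $i$, with $a_v=a_i(k)=a_i(l-1)$. We compute $X_v$ from \eqref{eq:split}. Step $k$ contributes the factor $\hat c_k\Pi_i(k)^{1/2}/a_i(k-1)$. Step $l$ contributes $a_i(l)/(\hat c_l\Pi_i(l)^{1/2})$. A step $t$ between them, with $i_t=j$, contributes $(a_j(t-1)/a_j(t))^{-C_{ji}/2}$, because $d_jC_{ij}=d_iC_{ji}$. These last factors telescope to $(\Pi_i(k)/\Pi_i(l))^{1/2}$. No other step involves $a_v$, so
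\begin{equation}\label{eq:X}
X_v=\frac{\hat c_k\,\Pi_i(k)\,a_i(l)}{\hat c_l\,\Pi_i(l)\,a_i(k-1)}=\frac{\tau_k}{\tau_l}.
\end{equation}
A nontrivial label $\hat c_k$ has weight $d_{i_k}$, and $-d_iC_{ji}=\lcm(d_i,d_j)$ for adjacent nodes. So \eqref{eq:form} shows that every $\sigma(v,w)$ lies in $\frac12\mathbb{Z}$, and \eqref{eq:X} shows that it lies in $\mathbb{Z}$ when $v$ is not frozen. We therefore have a seed.

For $i\ne j$, the wedge $a_i(0)\wedge a_j(0)$ can arise in \eqref{eq:form} only from the first step with $i_k\in\{i,j\}$. Its coefficient there is $\pm\frac12d_iC_{ji}$. So side $01$ is of half-Dynkin type. The last such step gives the same for side $02$, and $\Theta(c)$ gives it for side $12$.

\emph{The $\mathcal{X}$-coordinates.} The underlying flags are $\dot w_0B$, $B$, $u_mB$ and, for $n=4$, $u_{2m}B$. The stabilizer of the first two is $H$. So $u_m$ and, for $n=4$, $u_m^{-1}u_{2m}$ identify $\Conf_n^*(G/B)$ birationally with $N_-^{n-2}$ modulo conjugation by $H$. By \eqref{eq:tau} and Fact~\ref{fact:factor}, the $\tau_k$ are birational coordinates on $N_-^{n-2}$. Conjugation by $h$ multiplies $\tau_k$ by $h^{-\alpha_{i_k}}$, and the simple roots are independent characters. Hence the invariant field is freely generated by the ratios \eqref{eq:X}.
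\end{proof}

\begin{remark}
For $n=3$, equation \eqref{eq:tau} is an invertible Laurent monomial change from the $\mathcal{A}$-coordinates to $(a_i(0),c_j,\tau_k)$. So the $\mathcal{A}$-coordinates are positive exactly when the $a_i(0)$, the $c_j$, and the factorization coordinates of $u_m^{-1}=y_{i_m}(\tau_m)\cdots y_{i_1}(\tau_1)$ are positive. Mutations are subtraction-free, so the rotation and the flip preserve positivity.
\end{remark}

\subsection{Paths in a grid}

Let $R_0,\dots,R_m$ be a gallery for a word $\bj^*$, with labels $\hat b_k$. Let $P_0,\dots,P_m$ be a gallery for $\bi$, with labels $\hat c_l$. At the point $(k,l)$ of the grid $\{0,\dots,m\}^2$ we place the functions
\[ D_i(k,l)=\br{R_k,P_l}_i,\qquad \Pi_i(k,l)=\prod_{j\ne i}D_j(k,l)^{-C_{ji}}. \]
The horizontal edge joining $(k-1,l)$ and $(k,l)$ gets \textbf{color} $j_k$ and label $\hat b_k$. The vertical edge joining $(k,l-1)$ and $(k,l)$ gets color $i_l$ and label $\hat c_l$. By Lemma~\ref{lem:ptolemy}, $D_i$ changes only along edges of color $i$. For an edge $e$ of color $i$ and label $\lambda$, with left or lower end $e_0$ and other end $e_1$, put
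\[ \Omega(e)=d_i\big[D_i(e_0),\ D_i(e_1),\ \lambda\,\Pi_i(e_0)^{1/2}\big] \]
whenever the entries are nonzero.

Each side of the grid is associated with a triangle:
\begin{equation}\label{eq:boundary}
\begin{aligned}
\text{left and right }(k=0,m)&:\quad\Sigma_\bi(R_k,\,P_0,\,s_GP_m),\\
\text{bottom and top }(l=0,m)&:\quad\Sigma_{\bj^*}(s_GP_l,\,R_0,\,s_GR_m).
\end{aligned}
\end{equation}
When the triangle is in general position, the $D_i$ along the side are its variables $a_\bullet(\cdot)$, and the $\Omega(e)$ are the $m$ brackets in its form \eqref{eq:form}. For the vertical sides this is the definition. For the horizontal sides it follows from $D_i(k,l)=\br{s_GP_l,R_k}_{i^*}$, which is \eqref{eq:sym}.

A \textbf{path} $\pi$ starts at $(0,m)$ and moves right or down along edges. An edge $e$ of $\pi$ is in \textbf{position} $(i,p)$ if it has color $i$ and is preceded by exactly $p$ edges of that color. Its variable $a_e$, of weight $d_i$, is the value of $D_i$ at the point where $\pi$ enters $e$. Observe that
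\begin{equation}\label{eq:values}
\parbox{0.8\textwidth}{at any point of $\pi$, the function $D_i$ equals $a_e$ for the next edge $e$ of color $i$; if there is no such edge, it equals the value of $D_i$ at the endpoint of $\pi$.}
\end{equation}

Suppose we are given a set $Z$ of further variables, such that the labels and the $D_i$ at the endpoint of $\pi$ are monomials in $Z$. Suppose also that $\Xi$ is a linear combination of wedges of elements of $Z$. Let $\Sigma(\pi)$ consist of the variables $a_e$ and $Z$, with the form
\[ \Xi+\sum_{e\in\pi}\Omega(e). \]
The frozen variables are those in $Z$ and those in the positions $(i,0)$. By \eqref{eq:values}, the form is a linear combination of wedges of the variables.

The \textbf{cell} $(k,l)$ is the unit square with upper right corner $(k,l)$.

\begin{lemma}\label{lem:cell}
Let $\pi$ and $\pi'$ differ only by passing on opposite sides of the cell $(k,l)$, and use the same $Z$ and $\Xi$ for both. Suppose that $\Sigma(\pi)$ is a seed.
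\begin{enumerate}
\item If $j_k\ne i_l$, then $\Sigma(\pi')=\Sigma(\pi)$, position by position.
\item If $j_k=i_l=i$, then
\[ M_+=D_i(k-1,l)\,D_i(k,l-1)\quad\text{and}\quad M_-=\hat b_k\,\hat c_l\,\Pi_i(k,l-1) \]
are monomials in the variables of $\Sigma(\pi)$. If they are coprime, then $\Sigma(\pi')$ is the mutation of $\Sigma(\pi)$ at the position of the second of the two edges of $\pi$ on the cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the sum of $\Omega(e)$ over the left and bottom edges of the cell, minus the sum over the top and right edges. The two forms differ by $\pm\delta$.

(1) Put $i=i_l$ and $j=j_k$. On the cell, $D_i$ has a value $y$ along the bottom and $y'$ along the top, while $D_j$ has a value $z$ along the left and $z'$ along the right. All other $D_p$ are constant. So the variables of the two paths agree. Pairing opposite edges gives
\[ \delta=\tfrac12d_iC_{ji}\,(y'/y)\wedge(z'/z)+\tfrac12d_jC_{ij}\,(z'/z)\wedge(y'/y)=0. \]

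(2) Let $x$, $x'$, $y$, $z$ be the values of $D_i$ at the lower left, upper right, upper left and lower right corners. The function $\Pi_i$ is constant on the cell; put $u=\hat b_k\Pi_i^{1/2}$ and $u'=\hat c_l\Pi_i^{1/2}$. On both paths the first edge on the cell has variable $y$. The second has variable $x$ on one path and $x'$ on the other, and all remaining variables agree. By \eqref{eq:values}, applied at the lower right corner, $M_+=yz$ and $M_-=uu'$ are monomials in the shared variables. Lemma~\ref{lem:ptolemy} gives $xx'=M_++M_-$, so neither $x$ nor $x'$ is zero. By \eqref{eq:four},
\[ \delta=d_i[xx',M_+,M_-],\qquad -\delta=d_i[xx',M_-,M_+]. \]
The form of $\Sigma(\pi')$ involves only the variables of $\Sigma(\pi')$. So Lemma~\ref{lem:recognize} applies, in whichever direction the cell is crossed.
\end{proof}

\subsection{Rotation mutations}

Let $R$ be the gallery of $(A_0,A_1)$ for $\bi^*$, and $P$ the gallery of $(A_1,A_2)$ for $\bi$. Thus $\bj=\bi$. The nontrivial labels are
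\[ \hat b_{\kappa(j)}=b_j=\br{A_0,A_1}_j,\qquad \hat c_{\kappa(j)}=c_j=\br{A_1,A_2}_{j^*}. \]
We use only the half $k\le l$ of the grid, and paths that end on the diagonal.

\begin{lemma}\label{lem:diagonal}
We have
\[ D_i(k,k)=\zeta_k^{\,w_k\omega_i},\qquad\text{where}\quad\zeta_k=\prod_{\kappa(j)>k}\alpha_j^\vee(b_j)\prod_{\kappa(j)\le k}\alpha_j^\vee(c_j)^{-1}. \]
This is a monomial in the $b_j$ with $\kappa(j)>k$ and the $c_j$ with $\kappa(j)\le k$.
\end{lemma}

\begin{proof}
Translate so that $A_0=N$ and $A_1=\dot w_0^{-1}hN$, where $h=\prod_j\alpha_j^\vee(b_j)$. By \eqref{eq:gallery} and \eqref{eq:conj},
\[ R_k=\dot w_0^{-1}\Big(\prod_{\kappa(j)\le k}\alpha_j^\vee(b_j)\Big)\dot w_k\dot w_0N,\qquad P_k=\dot w_0^{-1}h\,\eta\,t_k\dot w_kN \]
for some $\eta\in N$. Hence $D_i(k,k)=\Delta_i(\dot w_k^{-1}\zeta_k\eta'\dot w_k)$, where $\eta'=t_k^{-1}\eta t_k\in N$. Since $\dot w_k^{-1}N\dot w_k\subset N_-N$, this equals $\zeta_k^{w_k\omega_i}$. Finally, the integer $(w_k\omega_i)(\alpha_j^\vee)=\omega_i(w_k^{-1}\alpha_j^\vee)$ is nonnegative for $\kappa(j)>k$ and nonpositive for $\kappa(j)\le k$.
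\end{proof}

The point $(k-1,k)$ is joined to the diagonal by a vertical edge $e_k$ and a horizontal edge $e_k'$. Both have color $i_k$, and as the last edge of a path both have the variable $D_{i_k}(k-1,k)$. Exchanging them changes only the arrows between frozen vertices, in the following way. Put $E_k=0$ if $\beta_k$ is not simple, and
\[ E_{\kappa(j)}=\frac{d_j}{2}\;\frac{b_j}{c_j}\wedge\Big(\prod_{p\prec j}c_p^{C_{pj}}\prod_{p\succ j}b_p^{-C_{pj}}\Big). \]

\begin{lemma}\label{lem:end}
If $D_{i_k}(k-1,k)\neq0$, then $\Omega(e_k)=\Omega(e_k')+E_k$. Furthermore,
\begin{equation}\label{eq:sumE}
E_1+\dots+E_m=\Theta(b)-\Theta(c).
\end{equation}
\end{lemma}

\begin{proof}
Let $i=i_k$, $f=D_i(k-1,k-1)$ and $f'=D_i(k,k)$. We have $\zeta_{k-1}=\zeta_k\,\beta_k^\vee(\hat b_k\hat c_k)$ and $(w_{k-1}\omega_i)(\beta_k^\vee)=1$. So Lemma~\ref{lem:diagonal} gives
\[ f=\hat b_k\hat c_k\,\zeta_k^{\,w_{k-1}\omega_i},\qquad f'=\zeta_k^{\,w_k\omega_i}. \]
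The two weights here have sum $-\sum_{j\ne i}C_{ji}\,w_k\omega_j$ and difference $w_{k-1}\omega_i-w_k\omega_i=\beta_k$. Therefore
\[ ff'=\hat b_k\hat c_k\,\Pi_i(k,k),\qquad f'/f=\zeta_k^{-\beta_k}/(\hat b_k\hat c_k). \]
The first equation lets us apply \eqref{eq:two} with $u=\hat b_k\Pi_i(k,k)^{1/2}$ and $u'=\hat c_k\Pi_i(k,k)^{1/2}$. It gives
\[ \Omega(e_k)-\Omega(e_k')=\tfrac12d_i\,(\hat b_k/\hat c_k)\wedge(f'/f). \]
If $\beta_k$ is not simple, both labels are $1$ and this vanishes. If $k=\kappa(j)$, then $d_i=d_j$ and
\[ \frac{f'}{f}=\frac{c_j}{b_j}\prod_{p\prec j}c_p^{C_{pj}}\prod_{p\succ j}b_p^{-C_{pj}}, \]
so we get $E_k$. To sum the $E_k$, group the terms by pairs $p\prec j$ and use $d_jC_{pj}=d_pC_{jp}$:
\[ \sum_kE_k=\frac12\sum_{p\prec j}d_jC_{pj}\Big(\frac{b_j}{c_j}\wedge c_p-\frac{b_p}{c_p}\wedge b_j\Big)=\frac12\sum_{p\prec j}d_jC_{pj}\,(c_p\wedge c_j-b_p\wedge b_j). \qedhere \]
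\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rot}]
For a path ending at $(k,k)$, take
\[ Z=\{b_j,c_j:j\in I\},\qquad \Xi=\Theta(c)+E_1+\dots+E_k. \]
This choice of $Z$ is allowed by Lemma~\ref{lem:diagonal}. Let $\pi_k$ be the path that runs right to $(k,m)$ and then down to $(k,k)$. Then $\pi_0$ is the left side of the grid and $\pi_m$ is the top. By \eqref{eq:boundary} and \eqref{eq:sumE},
\[ \Sigma(\pi_0)=\Sigma_\bi(A_0,A_1,A_2),\qquad \Sigma(\pi_m)=\Sigma_{\bi^*}(A_2,A_0,A_1). \]
Here we used that $\Theta(b)$ is the last term of \eqref{eq:form} for the gallery $R$, because $*$ preserves $C$ and $d$. Position $(i,p)$ corresponds to the vertex $v_{i,n_i-p}$ of the first seed and to the vertex $v_{i^*,p}$ of the second.

To pass from $\pi_{k-1}$ to $\pi_k$, first replace the last edge $e_k$ by $e_k'$. By Lemma~\ref{lem:end}, this does not change the seed. Then move the path across the cells $(k,l)$ for $l=k+1,\dots,m$.

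We check the coprimality required by Lemma~\ref{lem:cell} when $i_k=i_l=i$. From $(k,l-1)$ the path runs straight down to $(k,k)$, along edges of colors $i_{l-1},\dots,i_{k+1}$. Since $\bi$ is alternating, every neighbor of $i$ is among these colors. By \eqref{eq:values}, $M_-$ is then $\hat b_k\hat c_l$ times a monomial in edge variables of colors other than $i$. On the other hand, $M_+$ is either a product of two edge variables of color $i$, or one such variable times $D_i(k,k)$. By Lemma~\ref{lem:diagonal}, $D_i(k,k)$ is coprime to $\hat b_k\hat c_l$, since $l>k$. So $M_+$ and $M_-$ are coprime.

If $k$ and $l$ are the $p$th and $q$th occurrences of $i$, the mutated edge is preceded by $(p-1)+(n_i-q)+1$ edges of color $i$. Its position is thus that of $v_{i,q-p}$. As $l$ increases, $q-p$ runs through $1,\dots,\rho_k$. We have shown that
\[ \nu\colon\ \Sigma_\bi(A_0,A_1,A_2)\longmapsto\Sigma_{\bi^*}(A_2,A_0,A_1), \]
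with each non-frozen vertex $v_{i,p}$ renamed $v_{i^*,n_i-p}$.

Now apply this result again, to the alternating word $\bi^*$ and the triple $(A_2,A_0,A_1)$. In the original names the second sequence is $\bar\nu$, and the two renamings cancel. Since $\bi^{**}=\bi$, the sequence $\nu\bar\nu$ transforms $\Sigma_\bi(A_0,A_1,A_2)$ into $\Sigma_\bi(A_1,A_2,A_0)$. It therefore realizes $\rot^{-1}$, and its inverse $\murot$ realizes $\rot$.
\end{proof}

\subsection{Flip mutations}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
When two triangles are glued, the form of one does not involve the interior variables of the other. So mutations at interior vertices commute with gluing, and Proposition~\ref{prop:rot} can be applied to either triangle. Stage (1) of Section~\ref{sec:defflip} thus turns $\Sigma^{02}$ into the seed glued from $\Sigma_\bi(s_GA_0,A_1,A_2)$ and $\Sigma_\bi(A_2,A_3,A_0)$.

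Let $R$ and $P$ be the galleries of $(A_3,A_0)$ and $(A_1,A_2)$, both for the word $\bi$. Thus $\bj=\bi^*$. By \eqref{eq:boundary}, the sides of the grid belong to the following triangles:
\[ \begin{array}{llll}
\text{right:}&(s_GA_0,A_1,A_2),\qquad&\text{top:}&(A_2,A_3,A_0),\\
\text{left:}&(A_3,A_1,A_2),&\text{bottom:}&(s_GA_1,A_3,A_0).
\end{array} \]
Consider paths ending at $(m,0)$. Let $Z$ consist of the $D_i(m,0)$ and the nontrivial labels, and let $\Xi$ be the sum of the terms $\Theta$ of the two galleries. The path along the top and right sides gives the seed obtained after stage (1), with $\xi_{i,p}$ in position $(i,p)$.

Move this path across all the cells, taking the rows from top to bottom and each row from right to left. The coprimality in Lemma~\ref{lem:cell} always holds. Indeed, by \eqref{eq:values} every value of $D_j$ on the path is now a single variable, and $M_+$ uses only values of $D_i$, while $M_-$ uses only labels and values of $D_j$ with $j\ne i$.

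In row $l$, with $i=i_l$, consider the cell in the $p$th column of color $i$. The edge mutated there is preceded by $(p-1)+\rho_l+1$ edges of color $i$, and $p$ runs from $n_{i^*}$ down to $1$. So the resulting sequence is $\mucore$. It ends at the path along the left and bottom sides. The seed of that path is glued from $\Sigma_\bi(A_3,A_1,A_2)$ and $\Sigma_\bi(s_GA_1,A_3,A_0)$, with the names given in stage (2).

Stage (3) rotates these two triangles into $(A_1,A_2,A_3)$ and $(A_0,s_GA_1,A_3)$. The result is $\Sigma^{13}$.
\end{proof}

\section{Examples}

In rank two we write $p_k$ and $q_k$ for the variables at $v_{1,k}$ and $v_{2,k}$.

\subsection{$A_2$}

For $\bi=(1,2,1)$ the form is
\[ [p_0,p_1,c_1q_0^{1/2}]+[q_0,q_1,p_1^{1/2}]+[p_1,p_2,c_2q_1^{1/2}]+\tfrac12\,c_1\wedge c_2, \]
which gives the usual Fock--Goncharov quiver. Both $\nu$ and $\bar\nu$ are the single mutation at $v_{1,1}$. They cancel, so the rotation needs no mutation. The core of the flip is $\mu\{\xi_{1,1},\xi_{2,2},\xi_{2,1},\xi_{1,2}\}$.

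\subsection{$B_2$}

Take $C_{12}=-1$, $C_{21}=-2$, $(d_1,d_2)=(1,2)$ and $\bi=(1,2,1,2)$. The form is
\[ [p_0,p_1,c_1q_0]+2[q_0,q_1,p_1^{1/2}]+[p_1,p_2,q_1]+2[q_1,q_2,c_2p_2^{1/2}]+c_1\wedge c_2. \]
Since $*$ is trivial, $\nu=\mu\{v_{1,1},v_{2,1}\}$ already realizes the rotation. Lemma~\ref{lem:diagonal} gives $D_1(1,1)=c_1q_0^2$ and $D_2(2,2)=c_1q_0$. The cells $(1,3)$ and $(2,4)$ then give
\[ p_1p_1'=c_1q_0^2p_2+p_0q_1^2,\qquad q_1q_1'=c_1q_0q_2+c_2p_1'. \]
Up to the names of the variables, these are the relations found in \cite[\S3]{Zic}.

\subsection{$F_4$, $E_6$, $E_7$ and $E_8$}

In general $\nu$ has $\sum_i\binom{n_i}{2}$ mutations and $\mucore$ has $\sum_in_in_{i^*}$. For the word of Fact~\ref{fact:word}, the numbers are as follows.
\[ \begin{array}{c|cccc}
 &F_4&E_6&E_7&E_8\\\hline
n_i&6&6&9&15\\
\nu&60&90&252&840\\
\mucore&144&216&567&1800
\end{array} \]

\end{document}
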